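\documentclass[a4paper]{article}
\usepackage{times,amssymb,amsmath,amsthm,a4wide}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{fact}[theorem]{FACT}
\newtheorem{problem}[theorem]{PROBLEM}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{example}[theorem]{EXAMPLE}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gB}{\mathfrak B}
\newcommand{\M}{\mathsf M}
\newcommand{\di}{\lozenge}
\newcommand{\bo}{\Box}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\To}{\Rightarrow}
\DeclareMathOperator{\Cm}{Cm}
\newcommand{\Claim}[1]{\par\medskip\noindent{\bf Claim #1. }}
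\newcommand{\pfclaim}{\par\noindent{\bf Proof of claim. }}

\title{Canonicity and first-order definability\\ for modal logics of finite width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a transitive modal logic of finite width has a first-order definable class of Kripke frames as soon as it is strongly complete, or is valid in its finitely generated canonical frames. So the usual notions of canonicity and elementarity all coincide for these logics, and there is a correspondence algorithm that succeeds on exactly the canonical axioms. By contrast, we give a canonical transitive logic of achronal width two that is determined by no elementary class, answering a question of Goldblatt and Hodkinson. We also show that their method for passing from countable to total canonicity works for precisely the multimodal logics of `finite VC dimension'.
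\end{abstract}

\paragraph{Keywords.}
Canonical modal logic; strong completeness; correspondence theory; finite width.

\noindent{\bf MSC2020 classification.}
Primary: 03B45. Secondary: 03B55, 03C20, 06E25.

\section{Introduction}

How far apart are canonicity and first-order definability in modal logic? The question goes back to Fine \cite{Fine75}, who proved that the logic of any elementary class of Kripke frames is valid in all its canonical frames. He asked whether the converse holds, and whether validity in a canonical frame can depend on the infinite number of atoms used to build it.

Several properties of a logic $L$ are involved. It is \emph{$\kappa$-canonical} if it is valid in its canonical frame for $\kappa$ atoms, \emph{finitely canonical} if this is so for all finite $\kappa$, and \emph{totally canonical} if it is so for all $\kappa$. It is \emph{compact}, or strongly complete, if each countable $L$-consistent set of formulas can be made true at a point of a frame for $L$. It is \emph{elementarily determined} if it is the logic of some elementary class of frames, and \emph{first-order definable} if the class of all its frames is elementary. For Kripke complete logics we have
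\begin{equation}\label{e:chain}
\begin{array}{c}\text{first-order}\\ \text{definable}\end{array}
\To
\begin{array}{c}\text{elementarily}\\ \text{determined}\end{array}
\To
\begin{array}{c}\text{totally}\\ \text{canonical}\end{array}
\To\ \omega\text{-canonical}\ \To
\left\{\begin{array}{l}\text{compact,}\\ \text{finitely canonical.}\end{array}\right.
\end{equation}
None of these five implications can be reversed in general. Taking them in order, counterexamples are due to Fine \cite{Fine75}; Goldblatt, Hodkinson and Venema \cite{GHV}; very recently, Nedeljkovi\'c \cite{Ned}; Wolter \cite{Wol96}; and Goldblatt \cite{Gol95}. So both of Fine's questions have negative answers, and the task is to find where the answers become positive.

The model for such a result is Fine's theorem \cite{Fine85} that every compact transitive subframe logic is first-order definable. Zakharyaschev \cite{Zak96} carried it over to cofinal subframe logics. Wolter treated non-transitive subframe logics \cite{Wol97}, and showed that canonical linear temporal logics are elementarily determined \cite{Wol96}. Less has been known about the other large family in Fine's study of transitive logics, those of \emph{finite width} \cite{Fine74}. Goldblatt and Hodkinson \cite{GH} proved that $\omega$-canonicity implies total canonicity for them, and for the wider class of logics of \emph{finite achronal width}. They asked whether the canonical logics in that class are elementarily determined \cite[problem 8.2]{GH}. As far as we know, this was open even for finite width.

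Our main result, theorem~\ref{thm:main}, is that
\begin{quote}\em
for transitive logics of finite width, all six properties in \eqref{e:chain} are equivalent.
\end{quote}
They are also equivalent to a purely syntactic condition. For a logic given by a width axiom and one further axiom, it is enough to check canonicity in a single finite power, linear in the width and the length of the axiom. Moreover, there is an algorithm that halts exactly when such a logic is canonical, and then returns a first-order correspondent (corollary~\ref{cor:alg}). Familiar correspondence algorithms such as that of \cite{CGV} give only sufficient conditions for canonicity. We also show that strongly complete intermediate logics of finite width are first-order definable (corollary~\ref{cor:int}).

The idea of the proof is as follows. A rooted frame of finite width is a finite union of chains, and the truth of a formula in it is governed by finitely many cuts in these chains. An ultraproduct of frames for $L$ may refute $L$ because it has new cuts. We approximate the refutation by a sequence of internal labellings, called a \emph{ladder}, in which any point where two successive labellings agree is treated correctly. This condition is modally expressible. So a ladder can be moved to a frame supplied by compactness or canonicity, where its limit refutes $L$ again.

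We then examine what survives beyond finite width. Elementary determination does not: theorem~\ref{thm:counter} gives a totally canonical transitive logic of achronal width two that is not elementarily determined. This answers the question of \cite{GH} negatively.

The equivalence of $\omega$-canonicity and total canonicity, on the other hand, extends a long way. It was obtained in \cite{GH} from a `Truth Lemma' for certain embeddings between canonical frames. We prove in theorem~\ref{thm:vc} that this lemma holds if and only if the logic has \emph{finite VC dimension}, meaning roughly that it limits the possible combinations of truth values of $\di p_0,\di p_1,\ldots$ for mutually exclusive $p_0,p_1,\ldots$. This covers the logics of finite achronal width, and others such as linear temporal logics with a next-time operator.

\subsection{Layout of paper}

Notation and known results are collected in \S\ref{sec:defs}. Ladders are introduced in \S\ref{sec:ladders} and applied to logics of finite width in \S\ref{sec:width}. The counterexample is in \S\ref{sec:counter}, and \S\ref{sec:vc} deals with finite VC dimension. Each of these last two sections depends only on \S\ref{sec:defs}.

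\section{Basic definitions}\label{sec:defs}

We work in ZFC and mostly keep to the notation of \cite{GH}. For background, see \cite{BRV,CZ} on modal logic and \cite{CK} on model theory.

\subsection{Logics, frames, and algebras}

Formulas are built from countably many atoms using $\top,\neg,\vee$ and the members of a nonempty countable set $\M$ of diamonds. All logics are normal, and until \S\ref{sec:vc} they have a single diamond $\di$. We write $L\oplus\varphi$ for the least logic containing $L\cup\{\varphi\}$. An \emph{$L$-frame} is a frame validating $L$, and $V_L$ is the variety of boolean algebras with operators that validate $L$.

A frame $\F$ is identified with its domain. Its relation for $\di$ is written $R_\di$, or just $R$. The \emph{future} of a point $x$ is $R(x)=\{y:xRy\}$. For $X\subseteq\F$ we put $\di X=\{x:R(x)\cap X\neq\emptyset\}$. This makes $\wp(\F)$ into an algebra $\Cm\F$, in which $\di$ commutes with all unions.

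The frame of ultrafilters of an algebra $\A$ is denoted by $\A_+$, and $\A^\sigma=\Cm\A_+$. We give $\A_+$ the Stone topology and identify the elements of $\A$ with the clopen sets. Then $\A$ is a subalgebra of $\A^\sigma$, and each $R_\di$ is a closed relation. Since futures are compact, we have the following case of Esakia's lemma:
\begin{equation}\label{e:esakia}
\di\bigcap_{k<\omega}a_k=\bigcap_{k<\omega}\di a_k\quad\text{in }\A^\sigma,\text{ whenever }a_0\geq a_1\geq\cdots\text{ in }\A.
\end{equation}
A logic $L$ is $\kappa$-canonical iff $\A_+\models L$ for every $\A\in V_L$ generated by at most $\kappa$ elements.

\subsection{Transitive frames and width}

In a transitive frame, write $x\leq y$ if $x=y$ or $xRy$, and $x<y$ if $x\leq y$ and $y\not\leq x$. Put $\dn X=X\cup\di X$. By transitivity,
\begin{equation}\label{e:sandwich}
X\subseteq X'\subseteq\dn X\quad\text{implies}\quad\di X'=\di X.
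\end{equation}
The frame is \emph{rooted} if some point is $\leq$ every point. A \emph{chain} is a set whose points are pairwise $\leq$-comparable, and an \emph{antichain} is one whose distinct points are incomparable. A subset $S$ of a chain $C$ is an \emph{initial segment} of $C$ if $C\cap\dn S=S$, and is \emph{cofinal} in $C$ if $C\subseteq\dn S$. The initial segments of a chain are linearly ordered by inclusion.

For $0<n<\omega$, a transitive frame has \emph{width at most $n$} if no future includes an antichain of more than $n$ points. These are the frames of Fine's logic $K4I_n$. A logic has \emph{finite width} if it contains some $K4I_n$.

In any frame, a set of points is \emph{achronal} if, for some $\di\in\M$, distinct points of it have $\subseteq$-incomparable $R_\di$-futures. The Sahlqvist axioms $U_n^\M$ of \cite{GH} define the frames in which no future includes an achronal set of more than $n$ points. A logic containing some $U_n^\M$ has \emph{finite achronal width}. The monomodal logic obtained by adding this axiom to $K4$ is $K4U_n$. It is contained in $K4I_n$.

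\subsection{Known results}

\begin{fact}\label{fact}
Let $L$ be a logic.
\begin{enumerate}
\item If $L$ is elementarily determined, it is totally canonical \cite{Fine75}.
\item If $L$ has finite width, it is the logic of the class of its frames \cite{Fine74}.
\item $L$ is first-order definable iff every ultraproduct of $L$-frames is an $L$-frame \cite{Gol75}.
\item If $L$ is elementarily determined, there is an elementary class of $L$-frames that contains $\A_+$ for every $\A\in V_L$ (\cite{Gol95}; see also \cite[\S1]{Gol16}).
\end{enumerate}
\end{fact}

\section{Strategy for first-order definability}\label{sec:ladders}

In this section and the next, all frames are transitive. Fix a formula $\varphi$, and let $\Sigma$ be the set of its subformulas.

\subsection{Markings}

A \emph{type} is a set $\tau\subseteq\Sigma$ that respects the boolean connectives. That is, whenever the formulas concerned are in $\Sigma$, we have $\top\in\tau$; $\neg\psi\in\tau$ iff $\psi\notin\tau$; and $\psi\vee\chi\in\tau$ iff $\psi\in\tau$ or $\chi\in\tau$. Let $\Theta$ be the finite set of all types.

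To refute $\varphi$, it is enough to assign types to some of the points, provided that the rest can be filled in. This idea underlies Zakharyaschev's canonical formulas \cite[chapter 9]{CZ}. We need it in the following form.

\begin{definition}\label{def:mark}
\begin{enumerate}
\item A \emph{marking} of a frame $\F$ is a family $Z=(Z_\tau:\tau\in\Theta)$ of subsets of $\F$. It is \emph{adverse} if $Z_\tau\neq\emptyset$ for some $\tau$ with $\varphi\notin\tau$.
\item A \emph{pattern} is a pair $(u,v)$ of subsets of $\Theta$. The pattern of a point $x$ under $Z$ is given by $u=\{\tau:x\in Z_\tau\}$ and $v=\{\tau:x\in\di Z_\tau\}$.
\item A pattern $(u,v)$ is \emph{good} if there is $\tau\in u\cup v$ such that $u\subseteq\{\tau\}$ and
\begin{equation}\label{e:good}
\di\psi\in\tau\iff\psi\in\textstyle\bigcup v,\quad\text{for every }\di\psi\in\Sigma.
\end{equation}
Otherwise it is \emph{bad}.
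\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:mark}
If $\F$ has an adverse marking under which every point has a good pattern, then $\F\not\models\varphi$.
\end{lemma}

\begin{proof}
Let $Z$ be the marking. For each $x$, choose a type $\tau(x)$ witnessing that its pattern is good. For $\psi\in\Sigma$, put $Z_\psi=\bigcup\{Z_\tau:\psi\in\tau\}$ and $Z'_\psi=\{x:\psi\in\tau(x)\}$.

We have $\tau(x)=\tau$ whenever $x\in Z_\tau$, and always $x\in\dn Z_{\tau(x)}$. So $Z_\psi\subseteq Z'_\psi\subseteq\dn Z_\psi$. By \eqref{e:good} and \eqref{e:sandwich}, $Z'_{\di\psi}=\di Z_\psi=\di Z'_\psi$ for each $\di\psi\in\Sigma$. Give each atom $q\in\Sigma$ the value $Z'_q$. By induction, every $\psi\in\Sigma$ is then true exactly on $Z'_\psi$. As $Z$ is adverse, $\varphi$ is false somewhere.
\end{proof}

\subsection{Ladders}

\begin{definition}
For markings $Z,Z'$ of a frame, write $Z\lhd Z'$ if $Z_\tau\subseteq Z'_\tau$ for all $\tau$, and no point has the same bad pattern under both $Z$ and $Z'$. A \emph{ladder for $\varphi$} is a finite or infinite sequence $Z^0\lhd Z^1\lhd\cdots$ in which $Z^0$ is adverse.
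\end{definition}

\begin{lemma}\label{lem:limit}
If $\F$ has an infinite ladder for $\varphi$, then $\F\not\models\varphi$.
\end{lemma}

\begin{proof}
Put $Z_\tau=\bigcup_jZ^j_\tau$. This is an adverse marking. The patterns of a point under the $Z^j$ increase with $j$, so they are eventually constant. The eventual pattern is good, by the definition of $\lhd$. It is also the pattern of the point under $Z$, since $\di$ commutes with unions. Now apply lemma~\ref{lem:mark}.
\end{proof}

Finite ladders can be described by formulas. Take distinct atoms $p^j_\tau$, for $j<\omega$ and $\tau\in\Theta$. Let $\pi^j_{uv}$ be the conjunction of the formulas $p^j_\tau$ and $\di p^j_\tau$ ($\tau\in\Theta$), with the former negated when $\tau\notin u$ and the latter negated when $\tau\notin v$. Define
\[
\nu=\bigvee_{\tau:\,\varphi\notin\tau}p^0_\tau,
\qquad
\lambda_j=\bigwedge_{\tau\in\Theta}(p^j_\tau\to p^{j+1}_\tau)\wedge\bigwedge_{(u,v)\text{ bad}}\neg(\pi^j_{uv}\wedge\pi^{j+1}_{uv}).
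\]
If the $p^j_\tau$ are given the values $Z^j_\tau$, then $\lambda_j$ is true everywhere iff $Z^j\lhd Z^{j+1}$, and $\nu$ is true somewhere iff $Z^0$ is adverse. For $N<\omega$, let
\[
\varphi^{[N]}=\neg\Big(\nu\wedge\bigwedge_{j<N}(\lambda_j\wedge\bo\lambda_j)\Big).
\]
This formula can be computed from $\varphi$ and $N$.

\begin{proposition}\label{prop:compact}
If $L\supseteq K4$ is compact and $\varphi\in L$, then $\varphi^{[N]}\in L$ for some $N$.
\end{proposition}

\begin{proof}
Otherwise $\{\nu\}\cup\{\lambda_j\wedge\bo\lambda_j:j<\omega\}$ is $L$-consistent, and so is true at a point of a model on an $L$-frame. The subframe generated by that point is an $L$-frame with an infinite ladder for $\varphi$. This contradicts lemma~\ref{lem:limit}.
\end{proof}

So to prove a compact logic first-order definable, it suffices to show that whenever an ultraproduct of its frames refutes a formula, there is a ladder for that formula made of internal sets. Finite width allows us to do this.

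\section{Logics above $K4I_n$}\label{sec:width}

Fix $n$ with $0<n<\omega$.

\subsection{Rich frames}

We first isolate the properties of internal sets that we need.

\begin{definition}\label{def:rich}
A pair $(\F,\A)$, where $\F$ is a rooted transitive frame and $\A\subseteq\wp(\F)$, is \emph{rich} if the following hold. We call the members of $\A$ \emph{admissible}.
\begin{enumerate}
\item[(R1)] Every subset of $\F$ that is first-order definable with parameters in the two-sorted structure $(\F,\A,\in)$ is admissible.
\item[(R2)] $\F$ is the union of $n$ pairwise disjoint admissible chains (some possibly empty).
\item[(R3)] Let $0<k<\omega$, and let $S$ be an admissible chain in which every point is $\leq$ at least $k$ points of $S$. Then $S$ has $k$ pairwise disjoint admissible cofinal subsets.
\end{enumerate}
\end{definition}

By (R1), $\A$ is a subalgebra of $\Cm\F$, and by (R2), $\F\models K4I_n$. Up to isomorphism, the rich pairs are the models of a recursive two-sorted first-order theory. In particular, their class is closed under ultraproducts.

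\begin{lemma}\label{lem:rich}
If $\F$ is a rooted $K4I_n$-frame, then $(\F,\wp(\F))$ is rich.
\end{lemma}

\begin{proof}
(R1) is trivial. Dilworth's theorem \cite{Dil} says that a partial order, finite or infinite, with no antichain of more than $n$ points is a union of $n$ disjoint chains. Applied to the partial order obtained by factoring the preorder $\leq$, it gives (R2).

For (R3), we may assume that $S\neq\emptyset$. If $S$ has a $\leq$-greatest point, then it has at least $k$ of them, and we use singletons. Otherwise $S$ has a cofinal $<$-increasing sequence indexed by a limit ordinal. Divide its terms into $k$ classes, according to the residue modulo $k$ of the finite part of the index.
\end{proof}

\subsection{Building a ladder}\label{ss:build}

Throughout \S\ref{ss:build}, $(\F,\A)$ is a rich pair, with a fixed partition into chains as in (R2). We are given a model on $\F$ in which $\varphi$ is false at some point. Its valuation need not be admissible. Let $t(x)$ be the type consisting of the formulas of $\Sigma$ true at $x$.

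\begin{lemma}\label{lem:wit}
There are a set $\Lambda$ with $|\Lambda|\leq n2^{|\Sigma|}$, and for each $\alpha\in\Lambda$ a type $t_\alpha\in\{t(x):x\in\F\}$ and a nonempty set $Y_\alpha\subseteq\F$, such that:
\begin{enumerate}
\item[\rm(a)] each $Y_\alpha$ is either admissible, or is cofinal in an inadmissible initial segment $S_\alpha$ of an admissible chain $C_\alpha$;
\item[\rm(b)] the marking $Y$ given by $Y_\tau=\bigcup\{Y_\alpha:t_\alpha=\tau\}$ is adverse, and gives every point a good pattern;
\item[\rm(c)] the $Y_\alpha$ are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $\F$ into nonempty sets $X_\alpha$ ($\alpha\in\Lambda$), putting two points together iff they lie in the same one of the $n$ chains and have the same type. Let $C_\alpha$ and $t_\alpha$ be the chain and type of $X_\alpha$, and let $S_\alpha=C_\alpha\cap\dn X_\alpha$.

For each $S\in\{S_\alpha:\alpha\in\Lambda\}$, put
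\[
\Lambda_S=\{\alpha:S_\alpha=S\},\qquad S^*=S\setminus\bigcup\{S_\beta:S_\beta\subsetneq S\}.
\]
The finitely many sets removed here are proper initial segments of $S$, so $S^*$ is nonempty and upward closed in $S$. The sets $S^*$, for distinct $S$, are disjoint. We claim that
\begin{equation}\label{e:agree}
\text{if $x\in S^*$ and $\alpha\in\Lambda_S$, then $t(x)$ and $t_\alpha$ contain the same formulas $\di\psi$.}
\end{equation}
Indeed, let $x\in X_\beta$. Then $x\in S_\beta\cap S^*$, so $S\subseteq S_\beta$. Hence there are $y\in X_\alpha$ and $z\in X_\beta$ with $x\leq y\leq z$. Truth of $\di\psi$ passes downwards along $\leq$, and $t(x)=t(z)$. This gives \eqref{e:agree}.

The sets $X_\alpha\cap S^*$ ($\alpha\in\Lambda_S$) are pairwise disjoint and cofinal in $S$. If $S$ is inadmissible, we take them as the $Y_\alpha$. If $S$ is admissible, pick $s\in S^*$. The chain $\{x\in S:s\leq x\}\subseteq S^*$ is admissible, and each of its points is $\leq$ at least $|\Lambda_S|$ of its points. So (R3) provides pairwise disjoint admissible cofinal subsets $Y_\alpha$ ($\alpha\in\Lambda_S$) of it. This secures (a) and (c).

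In both cases $\dn Y_\alpha=\dn S_\alpha=\dn X_\alpha$, and so $\di Y_\alpha=\di X_\alpha$. Hence, if $(u,v)$ is the pattern of any point $x$ under $Y$, then \eqref{e:good} holds with $\tau=t(x)$. If $x\in Y_\alpha$, then $u=\{t_\alpha\}$, and by \eqref{e:agree}, $t_\alpha$ witnesses that $(u,v)$ is good. If $u=\emptyset$, take $\alpha$ with $x\in X_\alpha\subseteq\dn Y_\alpha$. Then $t(x)=t_\alpha\in v$, and this type is a witness. Finally, $Y$ is adverse because $\varphi\notin t_\alpha$ for some $\alpha$.
\end{proof}

Call $\alpha$ \emph{tame} if $Y_\alpha$ is admissible, and \emph{wild} otherwise. We now approximate the wild sets by finite ones.

\begin{proposition}\label{prop:ladder}
Let nonempty sets $Y_\alpha$ $(\alpha\in\Lambda)$ satisfy {\rm(a)} and {\rm(b)}. Then for the wild $\alpha$ we can choose points $y^0_\alpha<y^1_\alpha<\cdots$ in $Y_\alpha$ so that, putting
\[
Y^j_\alpha=\begin{cases}\{y^0_\alpha,\ldots,y^j_\alpha\}&\text{if $\alpha$ is wild,}\\ Y_\alpha&\text{if $\alpha$ is tame,}\end{cases}
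\qquad
Y^j_\tau=\bigcup\{Y^j_\alpha:t_\alpha=\tau\},
\]
the markings $Y^j$ $(j<\omega)$ form a ladder for $\varphi$. All these sets are admissible.
\end{proposition}

\begin{proof}
The first claim is where inadmissibility is used.

\Claim1 Let $\alpha$ be wild. Then $Y_\alpha$ has no $\leq$-greatest point. Also, if $Z$ is admissible and $Z\subseteq\di Y_\alpha$, then $Z\subseteq\di\{y\}$ for some $y\in Y_\alpha$.

\pfclaim
If $y$ were a greatest point of $Y_\alpha$, then $S_\alpha=C_\alpha\cap\dn\{y\}$ would be admissible.

Now consider the admissible set $D=\{y\in C_\alpha:Z\not\subseteq\di\{y\}\}$. By transitivity it is an initial segment of $C_\alpha$. Any $y\in C_\alpha\setminus S_\alpha$ lies above every point of $Y_\alpha$, so that $Z\subseteq\di Y_\alpha\subseteq\di\{y\}$. Hence $D\subseteq S_\alpha$. The inclusion is proper, since $S_\alpha$ is inadmissible. As $Y_\alpha$ is cofinal in $S_\alpha$, it has a point outside $D$. This proves the claim.

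\medskip
Choose the $y^0_\alpha\in Y_\alpha$ arbitrarily. Then $Y^0$ is adverse. Suppose that $Y^j$ has been defined. Let $(u,v)$ be a bad pattern, let $C$ be one of the $n$ chains, and let $Z$ be the set of points of $C$ that have pattern $(u,v)$ under $Y^j$. By (R1), $Z$ is admissible.

\Claim2 If $Z\neq\emptyset$, there is a wild $\alpha$ with $t_\alpha\notin v$ and $Z\subseteq\di Y_\alpha$.

\pfclaim
Let $x\in Z$, and let $(u',v')$ be its pattern under $Y$. Then $u\subseteq u'$ and $v\subseteq v'$. If $x\in Y_\alpha\setminus Y^j_\alpha$, then $\alpha$ is wild, and $x\in\di Y_\alpha$ by claim~1. So $u'\subseteq u\cup v'$.

If $v=v'$, it would follow that $u\cup v=u'\cup v'$, and a type witnessing that $(u',v')$ is good would do the same for $(u,v)$. So $v\neq v'$, and $x\in\di Y_\alpha$ for some $\alpha$ with $t_\alpha\notin v$. Since $x\notin\di Y^j_\alpha$, this $\alpha$ is wild.

Thus $Z$ is covered by the sets $C\cap\di Y_\alpha$ with $\alpha$ wild and $t_\alpha\notin v$. These are finitely many initial segments of $C$, so one of them covers $Z$. This proves the claim.

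\medskip
For each of the finitely many nonempty sets $Z$, the two claims give a wild $\alpha$ with $t_\alpha\notin v$, and a point $y\in Y_\alpha$ with $Z\subseteq\di\{y\}$. For each wild $\alpha$, choose $y^{j+1}_\alpha\in Y_\alpha$ strictly above $y^j_\alpha$ and above all the points $y$ so obtained for $\alpha$. Then every point with a bad pattern under $Y^j$ has a different pattern under $Y^{j+1}$. So $Y^j\lhd Y^{j+1}$.
\end{proof}

An infinite ladder involves infinitely many sets. To manage with finitely many generators, we start at a nonstandard height and climb down.

\begin{proposition}\label{prop:key}
Let $(\F,\A)$ be rich, and suppose that $\F\not\models\varphi$. Then:
\begin{enumerate}
\item no formula $\varphi^{[N]}$ is valid in $\A$;
\item some ultrapower of $\A$ has a subalgebra $\B$, generated by at most $n+|\Sigma|+1$ elements, such that $\B_+\not\models\varphi$.
\end{enumerate}
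\end{proposition}

\begin{proof}
Take the ladder given by lemma~\ref{lem:wit} and proposition~\ref{prop:ladder}. For part~1, give $p^j_\tau$ the admissible value $Y^j_\tau$.

For part~2, let $e^N=\{y^j_\alpha:\alpha\text{ wild},\ j\leq N,\ j\text{ even}\}\in\A$, and consider the term
\[
h(a,e)=\big(a\cdot e\cdot\di(a\cdot-e)\big)+\big(a\cdot-e\cdot\di(a\cdot e)\big).
\]
Let $\alpha$ be wild and $0<j\leq N$. By (c), $e^N\cap Y^j_\alpha$ consists of the points of $Y^j_\alpha$ with even index. Every point of $Y^j_\alpha$ has a successor in $Y^j_\alpha$ of the opposite parity, except for $y^j_\alpha$, which has none. Hence
\[
h(Y^j_\alpha,e^N)=Y^{j-1}_\alpha.
\]

Take a nonprincipal ultrapower of $\A$ over $\omega$. In it, let $e$ be the class of the sequence $(e^N:N<\omega)$, and for $k<\omega$ let $b^k_\alpha$ be the class of $(Y^{N-k}_\alpha:N\geq k)$. Then $b^{k+1}_\alpha$ equals $h(b^k_\alpha,e)$ if $\alpha$ is wild, and $b^k_\alpha$ if $\alpha$ is tame. So all the $b^k_\alpha$ lie in the subalgebra $\B$ generated by $e$ and the $b^0_\alpha$. The $b^0_\alpha$ are pairwise disjoint and fewer than $2^{n+|\Sigma|}$ in number. By binary coding, they are boolean combinations of $n+|\Sigma|$ of their sums. This gives the bound on generators.

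Define markings $b^k$ of $\B_+$ by $b^k_\tau=\sum\{b^k_\alpha:t_\alpha=\tau\}$. The formula $\lambda_0$ expresses $\lhd$ by an equation, so $b^{k+1}\lhd b^k$ for all $k$. Put $Z_\tau=\bigcap_kb^k_\tau\subseteq\B_+$. Every $b^k_\alpha$ is nonzero, so $Z$ is adverse by topological compactness. The patterns of a point under the $b^k$ decrease with $k$, so they are eventually constant, and the eventual pattern is good. By \eqref{e:esakia}, it is the pattern of the point under $Z$. Lemma~\ref{lem:mark} now gives $\B_+\not\models\varphi$.
\end{proof}

\subsection{Canonicity and definability}

\begin{theorem}\label{thm:main}
For any logic $L\supseteq K4I_n$, the following are equivalent.
\begin{enumerate}
\item $L$ is first-order definable.
\item $L$ is elementarily determined.
\item $L$ is totally canonical.
\item $L$ is $\omega$-canonical.
\item $L$ is finitely canonical.
\item $L$ is compact.
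\item For each $\varphi\in L$ there is $N<\omega$ with $\varphi^{[N]}\in L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fact~\ref{fact}(1,2) gives $1\To2\To3$. The implications $3\To4\To5$ and $4\To6$ are standard, and $6\To7$ is proposition~\ref{prop:compact}.

Assume 5 or 7. Applying proposition~\ref{prop:key} to each $\varphi\in L$, we find that
\begin{equation}\label{e:persist}
\text{if $(\F,\A)$ is rich and $\A\in V_L$, then $\F\models L$.}
\end{equation}
Let $\G$ be an ultraproduct of $L$-frames $\G_i$, and let $r\in\G$ be the class of a sequence $(r_i)$. Let $\F_i$ be the subframe of $\G_i$ generated by $r_i$. By lemma~\ref{lem:rich}, the corresponding ultraproduct of the pairs $(\F_i,\wp(\F_i))$ is a rich pair $(\F,\A)$. Here $\A\in V_L$, being an ultraproduct of the algebras $\Cm\F_i$. So $\F\models L$ by \eqref{e:persist}.

By transitivity, $\F$ is isomorphic to the subframe of $\G$ generated by $r$. As $r$ was arbitrary, $\G\models L$. Fact~\ref{fact}(3) now gives 1.
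\end{proof}

\subsection{A complete correspondence algorithm}

\begin{corollary}\label{cor:alg}
Let $L=K4I_n\oplus\varphi$, where $\varphi$ has $s$ subformulas. The conditions of theorem~\ref{thm:main} are equivalent to each of the following:
\begin{enumerate}
\item[\rm(i)] $L$ is $(n+s+1)$-canonical;
\item[\rm(ii)] $\varphi^{[N]}\in L$ for some $N$;
\item[\rm(iii)] the class of $L$-frames is defined by a single first-order sentence.
\end{enumerate}
There is an algorithm which, given $n$ and $\varphi$, halts iff these conditions hold, and then outputs a sentence as in {\rm(iii)}.
\end{corollary}

\begin{proof}
The conditions of the theorem plainly imply (i) and (ii). Conversely, the frame of a rich pair validates $K4I_n$, so by proposition~\ref{prop:key} each of (i) and (ii) implies \eqref{e:persist}, and hence condition~1. Clearly (iii) implies condition~1. If condition~1 holds, the universal closure of the standard translation of the finitely many axioms of $L$ follows from the first-order theory of the $L$-frames. It therefore follows from a single sentence of that theory, and this gives (iii).

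The algorithm first enumerates $L$, looking for some $\varphi^{[N]}$. Suppose that it finds one. Let $T$ be the recursive theory of rich pairs $(\F,\A)$ in which $\A$ validates $\varphi$. By \eqref{e:persist} and lemma~\ref{lem:rich}, the frames occurring in models of $T$ are exactly the rooted $L$-frames. Search through first-order proofs for a sentence $\theta$ about frames such that
\begin{itemize}
\item $T$ entails $\theta$, and
\item $\theta$, together with the sentence defining the rooted $K4I_n$-frames, entails the universal closure of the standard translation of $\varphi$.
\end{itemize}
By (iii), the search succeeds. Any such $\theta$ defines the $L$-frames among the rooted $K4I_n$-frames. Output the sentence saying that the frame is transitive and of width at most $n$, and that $\theta$ holds in the subframe $\{y:x\leq y\}$ for every $x$.
\end{proof}

\subsection{Intermediate logics}

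An intermediate logic has finite width if it contains $\bigvee_{i\leq n}(q_i\to\bigvee_{j\leq n,\,j\neq i}q_j)$ for some $n$. Its frames are then partial orders of width at most $n$. It is \emph{strongly complete} if every pair $(\Gamma,\Delta)$ of sets of formulas that is consistent in it is realised at a point of a model on one of its frames, with $\Gamma$ true there and every member of $\Delta$ false.

\begin{corollary}\label{cor:int}
For an intermediate logic $L$ of finite width, first-order definability, elementary determination, total canonicity, $\omega$-canonicity and strong completeness are equivalent.
\end{corollary}

\begin{proof}
Parts 1--3 of fact~\ref{fact} hold for intermediate logics too \cite[chapter 10]{CZ}, so each property implies the next. Assume that $L$ is strongly complete. As in theorem~\ref{thm:main}, it suffices to show that $\F\models L$ whenever $(\F,\A)$ is an ultraproduct of pairs $(\F_i,\wp(\F_i))$, with the $\F_i$ rooted $L$-frames.

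Suppose that $\chi\in L$ fails in an intuitionistic model on $\F$. Let $\varphi$ be its G\"odel translation, and apply lemma~\ref{lem:wit} to this model. For an atom $q\in\Sigma$ we have $q\in t(x)$ iff $\di\neg q\notin t(x)$. So two types $t_\alpha$ containing the same formulas $\di\psi$ are equal.

Replace each tame $Y_\alpha$ by its convex hull. The hull is admissible, and $\di Y_\alpha$ is unchanged. If $x$ is in the new $Y_\alpha$, it lies between two points of the old one, so \eqref{e:good} holds for its pattern with $\tau=t_\alpha$. In particular, all $\alpha$ with $x\in Y_\alpha$ have the same type $t_\alpha$. Hence (a) and (b) remain true. Proposition~\ref{prop:ladder} now gives a ladder whose sets are finite unions of admissible convex sets. They are therefore boolean combinations of admissible up-sets.

Name the countably many up-sets involved by atoms. By \L o\'s's theorem, the resulting intuitionistic model on $\F$ verifies $L$. So there is a model on a rooted $L$-frame $\G$ whose root satisfies exactly the same intuitionistic formulas as the root of $\F$. Over intuitionistic models, every modal formula is equivalent to a boolean combination of G\"odel translations: argue by induction, using conjunctive normal form for the case of $\bo$. So the two roots satisfy the same modal formulas, and hence $\G$ has an infinite ladder for $\varphi$. By lemma~\ref{lem:limit}, $\G\not\models\varphi$. So $\G\not\models\chi$, a contradiction.
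\end{proof}

\section{A canonical logic above $K4U_2$ that is not elementarily determined}\label{sec:counter}

As in \cite{GHV}, we will find a canonical logic with a sequence of finite frames whose ultraproduct leads outside its class of frames. Where that paper used Erd\H os graphs, we use strings of brackets. We first work with three auxiliary diamonds, and then code them by one.

\subsection{Bracket frames}

\begin{definition}
A \emph{bracket frame} is a structure $\G=(W,\preceq,m)$, where $\preceq$ is a total preorder on a nonempty set $W$ and $m$ is an involution of $W$, such that
\begin{equation}\label{e:nest}
x\preceq y\quad\text{implies}\quad m(x)\preceq y\ \text{ or }\ m(y)\preceq m(x),
\end{equation}
and the same holds with $\preceq$ reversed. We view $\G$ as a frame with three diamonds, acting on $X\subseteq W$ by downward closure $\dn X$, upward closure $\up X$, and image $mX$. A set $D\subseteq W$ is \emph{bridged} if
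\begin{equation}\label{e:bridge}
D=\dn(D\setminus mD)\qquad\text{and}\qquad W\setminus D=\up(mD\setminus D).
\end{equation}
\end{definition}

So a bridged set is the lower half of a cut that is crossed by $m$ from points arbitrarily close to it on both sides. The equations force both $D$ and $W\setminus D$ to be nonempty.

\begin{example}\label{eg:words}
Define words by $T_0=\bullet$ and $T_{k+1}=[\,T_kT_k\,]$. Let $\T_k$ be the set of positions of $T_k$ in their natural order, with $m$ exchanging matching brackets and fixing the dots. If $x\preceq y\prec m(x)$, then $m(y)$ also lies in the interval from $x$ to $m(x)$. This and its dual show that $\T_k$ is a bracket frame.

It has no bridged subset $D$. For the last point of $D$ would be an opening bracket and the next point a closing bracket, and this never occurs in $T_k$.
\end{example}

Let $\K$ be the class of algebras that embed into $\Cm\G$ for some bracket frame $\G$, and in which the equations \eqref{e:bridge} have no solution. It contains every $\Cm\T_k$. It is closed under ultraproducts, because the class of bracket frames is elementary.

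\begin{lemma}\label{lem:bridge}
If $\A\in\K$, then $\A_+$ is a bracket frame with no bridged subset. Hence $\A^\sigma\in\K$.
\end{lemma}

\begin{proof}
If $\A$ embeds into $\Cm\G$, then $\A_+$ is a bounded morphic image of an ultrapower of $\G$, by Fine's saturation argument (see \cite[chapters 3 and 5]{BRV}). Bounded morphic images of bracket frames are bracket frames. Totality passes to images directly. Each of the other conditions has a tree-shaped hypothesis, which can be lifted along the morphism, and a positive conclusion, which is preserved by it.

Suppose that $D\subseteq\A_+$ is bridged, and let $U$ be its complement. Since $\A\in\K$, the set $D$ is not clopen. So some point $z$ lies in the closures of both $D$ and $U$. Reversing $\preceq$ and exchanging $D$ with $U$ if necessary, we may assume that $z\in D$. Every point of $D$ is $\preceq$ every point of $U$, and $\preceq$ is closed. So $x\preceq z$ for all $x\in D$.

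By \eqref{e:bridge}, there is $y\in D$ with $z\preceq y$ and $m(y)\in U$. The set $O=\{u:m(y)\not\preceq u\}$ is open and contains $z$, so it meets $U$. It is also downward closed, so by \eqref{e:bridge} it meets $mD\setminus D$. Thus there is $x\in D$ with $m(x)\in O\cap U$.

Now $x\preceq z\preceq y$, so \eqref{e:nest} gives $m(x)\preceq y$ or $m(y)\preceq m(x)$. The first is impossible because $m(x)\in U$ and $y\in D$. The second is impossible because $m(x)\in O$.
\end{proof}

\subsection{Coding by a transitive frame}

The following construction is in the spirit of Thomason's simulations \cite{Tho}. Given a bracket frame $\G=(W,\preceq,m)$, let $\G^\sharp$ consist of five disjoint copies $W_i=\{x_i:x\in W\}$ of $W$, for $i<5$, and two further points $*$ and $r$. Its futures are
\[
\begin{array}{ll}
R(x_0)=\emptyset,&R(*)=\{*\},\\
R(x_1)=\{y_0:x\preceq y\},&R(x_2)=\{*\}\cup\{y_0:m(x)\preceq y\},\\
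R(x_3)=W_0\cup\{*\}\cup\{y_1,y_2:x\preceq y\},\quad&R(x_4)=W_0\cup\{*\}\cup\{y_1,y_2:y\preceq x\},\\
R(r)=\G^\sharp\setminus\{r\}.
\end{array}
\]
This frame is transitive, and the futures in each column are linearly ordered by inclusion. So $\G^\sharp\models K4U_2$.

For $X\subseteq\G^\sharp$ and $i<5$, put $X^i=\{x\in W:x_i\in X\}$. For a subalgebra $\A$ of $\Cm\G$, let $\A^\sharp$ be the set of all $X$ with $X^0,\ldots,X^4\in\A$. The five sets $(\di X)^i$ are
\[
\emptyset,\qquad\dn X^0,\qquad m\dn X^0,\qquad\dn(X^1\cup X^2),\qquad\up(X^1\cup X^2),
\]
except that the last three are $W$ if $*\in X$, and the last two are $W$ if $X^0\neq\emptyset$. Also, $*\in\di X$ iff $*\in X$, and $r\in\di X$ iff $X\not\subseteq\{r\}$. So $\A^\sharp$ is a subalgebra of $\Cm\G^\sharp$. It is isomorphic to an algebra on $\A^5\times2^2$ that is uniformly first-order definable in $\A$. Hence it depends only on $\A$ up to isomorphism, and $\sharp$ commutes with ultraproducts.

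For $\A\in\K$ we may compute $\A^\sharp$ using $\G=\A_+$. It is then the algebra of clopen subsets of the topological sum $(\A_+)^\sharp$, a Stone space in which all futures are closed. By the duality for descriptive frames,
\begin{equation}\label{e:sharp}
(\A^\sharp)_+\cong(\A_+)^\sharp,\qquad\text{and so}\qquad(\A^\sharp)^\sigma\cong(\A^\sigma)^\sharp.
\end{equation}

The formulas $\varepsilon_0=\bo\bot$, $\varepsilon_1=\di\varepsilon_0\wedge\bo\varepsilon_0$ and $\varepsilon_2=\di\varepsilon_0\wedge\neg\varepsilon_1\wedge\neg\di\varepsilon_1$ define $W_0$, $W_1$ and $W_2$ in $\G^\sharp$. With atoms $p,q$, put $d=\di(\varepsilon_0\wedge q)$ and
\begin{gather*}
a=\varepsilon_1\wedge d,\qquad b=\varepsilon_1\wedge\neg d,\qquad a'=\varepsilon_2\wedge p\wedge\neg d,\qquad b'=\varepsilon_2\wedge p\wedge d,\\
\beta=\di(\di a\wedge\di b)\wedge\bo\big((\di a'\to\di a)\wedge(\di b'\to\di b)\wedge(\di a\wedge\di b\to\di a'\wedge\di b')\big).
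\end{gather*}

\begin{lemma}\label{lem:beta}
$\beta$ is satisfiable in $\G^\sharp$ iff $\G$ has a bridged subset.
\end{lemma}

\begin{proof}
Given a valuation, let $D=\dn\{y:y_0\models q\}$, $U=W\setminus D$, $P=\{x:x_2\models a'\}$, and $Q=\{x:x_2\models b'\}$. Then $x_1\models d$ iff $x\in D$, and $x_2\models d$ iff $x\in mD$. So $P\cap mD=\emptyset$ and $Q\subseteq mD$.

The first conjunct of $\beta$ can be true only at $r$, where it says that $D$ and $U$ are nonempty. Assume this, so that $\dn U=\up D=W$. The formula under the box holds trivially at the successors of $r$ outside $W_3\cup W_4$. It holds throughout $W_3$ iff $\dn P\subseteq D\subseteq\dn P\cap\dn Q$, and throughout $W_4$ iff $\up Q\subseteq U\subseteq\up P\cap\up Q$. Since $D$ lies below $U$, these conditions together say just that $D=\dn P$ and $U=\up Q$.

If they hold, then $P\subseteq D\setminus mD$ and $Q\subseteq mD\setminus D$, so $D$ is bridged. Conversely, given a bridged set $D$, make $q$ true on the copy of $D$ in $W_0$, and $p$ true on the copy of the symmetric difference of $D$ and $mD$ in $W_2$. Then $P=D\setminus mD$ and $Q=mD\setminus D$, so $\beta$ is true at $r$.
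\end{proof}

\subsection{The logic}

\begin{theorem}\label{thm:counter}
Let $L$ be the set of formulas valid in $\A^\sharp$ for all $\A\in\K$. Then $L$ contains $K4U_2$ and is totally canonical, but it is not elementarily determined.
\end{theorem}

\begin{proof}
We have seen that $L\supseteq K4U_2$. By \eqref{e:sharp} and lemmas~\ref{lem:bridge} and~\ref{lem:beta}, for every $\A\in\K$ the frame $(\A^\sharp)_+$ validates both $L$ and $\neg\beta$. In particular, $\neg\beta\in L$.

Canonicity follows by a standard argument (cf.\ \cite{GHV}). Every member of $V_L$ is a homomorphic image of a subalgebra of a product $\mathcal P=\prod_{i\in I}\A_i^\sharp$ with $\A_i\in\K$. So by duality it is enough to show that $\mathcal P_+\models L$. Let $\mu\in\mathcal P_+$. The subsets of $I$ whose characteristic functions belong to $\mu$ form an ultrafilter $E$, and $\mu$ lies in the inner subframe $(\mathcal P/E)_+$ of $\mathcal P_+$. But $\mathcal P/E\cong(\prod_i\A_i/E)^\sharp$ and $\prod_i\A_i/E\in\K$. So this subframe validates $L$, as required.

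Suppose that $L$ is elementarily determined. Each finite frame $\T_k^\sharp$ is isomorphic to the canonical frame of $(\Cm\T_k)^\sharp\in V_L$. By fact~\ref{fact}(4), some elementary class of $L$-frames contains them all. Let $\G$ be a countable elementary substructure of a nonprincipal ultraproduct of the $\T_k$. Then $\G^\sharp$ is elementarily equivalent to the ultraproduct of the $\T_k^\sharp$, so $\G^\sharp\models L$. We obtain a contradiction by finding a bridged subset of $\G$.

Call an interval $[x,m(x)]$ with $x\prec m(x)$ an \emph{arc}. In $\T_k$, any arc with more than four points consists of its end points and two disjoint maximal proper subarcs, of equal size. Transferring the resulting lower bounds on their sizes, we see that every infinite arc of $\G$ includes two disjoint infinite arcs. Also, $\G$ is itself an infinite arc. So, enumerating its points as $w_0,w_1,\ldots$, we can choose a decreasing sequence of infinite arcs $[z_i,m(z_i)]$ such that the $i$th omits $w_i$.

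Let $D=\dn\{z_i:i<\omega\}$. Since $z_j\prec m(z_i)$ for all $i,j$, we have $z_i\in D\setminus mD$ and $m(z_i)\in mD\setminus D$. If $w_i\notin D$, then $m(z_i)\prec w_i$. So $D$ is bridged. By lemma~\ref{lem:beta}, $\beta$ is satisfiable in $\G^\sharp$, contrary to $\neg\beta\in L$.
\end{proof}

\section{Canonicity for logics of finite VC dimension}\label{sec:vc}

We now allow any nonempty countable set $\M$ of diamonds. For a finite sequence $s$ of diamonds, write $\di_s$ and $R_s$ for the composite operator and relation.

\subsection{VC dimension and forests}

\begin{definition}
For $0<n<\omega$ and $i<n$, let $\delta_i=q_i\wedge\bigwedge_{j<n,\,j\neq i}\neg q_j$. For $\di\in\M$ and a finite sequence $s$ of diamonds, put
\[
\mathit{VC}^{s,\di}_n=\neg\bigwedge_{I\subseteq n}\di_s\Big(\bigwedge_{i\in I}\di\delta_i\wedge\bigwedge_{i\in n\setminus I}\neg\di\delta_i\Big).
\]
A logic has \emph{finite VC dimension} if for all $s$ and $\di$ it contains $\mathit{VC}^{s,\di}_n$ for some $n$.

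An \emph{$n$-forest for $\di$} in a frame is a set of $n$ points, each having at least $n$ $R_\di$-successors that are not $R_\di$-successors of any of the others.
\end{definition}

The axiom says that the futures of the points in a set $R_s(w)$ cannot shatter $n$ disjoint sets, in the sense of Vapnik and Chervonenkis \cite{VC}.

\begin{lemma}\label{lem:forest}
$L$ has finite VC dimension iff for all $s$ and $\di$ there is $n$ such that no set $R_s(w)$, with $w\in\B_+$ and $\B\in V_L$, includes an $n$-forest for $\di$.
\end{lemma}

\begin{proof}
Suppose that $R_s(w)$ includes a $2^n$-forest $\{x_I:I\subseteq n\}$. For each $I$, choose distinct successors $y_{Ii}$ ($i<n$) of $x_I$ that are not successors of any other $x_J$. Futures are closed, so these points have pairwise disjoint clopen neighbourhoods $b_{Ii}$, with $b_{Ii}\cap R_\di(x_J)=\emptyset$ for $J\neq I$. Give $q_i$ the value $\sum_{I\ni i}b_{Ii}$. Then $x_I\models\di\delta_i$ iff $i\in I$, so $\B$ does not validate $\mathit{VC}^{s,\di}_n$.

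Conversely, if $\mathit{VC}^{s,\di}_{n^2}\notin L$, it is false at some point $w$ of a canonical model. Divide the $n^2$ indices into $n$ blocks of size $n$. Taking $I$ to be each block in turn yields an $n$-forest in $R_s(w)$.
\end{proof}

\begin{example}
Every logic of finite achronal width has finite VC dimension. For by \cite[lemma 7.2]{GH}, the achronal subsets of $R_s(w)$ in a $U^\M_n$-frame are finite. By first-order compactness their size is bounded for each $s$ and $\di$, and forests are achronal.

In addition, a deterministic diamond has no $2$-forests at all. So linear temporal logics with next-time and previous-time operators have finite VC dimension, as do logics of deterministic actions with a universal modality. These need not have finite achronal width: in $(\mathbb Z,<,\mathrm{succ})$, distinct points have incomparable futures for the successor relation.
\end{example}

\subsection{The embedding $f$}

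We recall the construction of \cite[\S3]{GH}, which is related to one of Surendonk \cite{Sur}. Let $\B\in V_L$, and let $g$ be a valuation into $\B_+$. Form the two-sorted structure $\gB=(\B,\B_+)$, with the operations of $\B$, the relations of $\B_+$, membership between the sorts, and a predicate for each set $g(q)$. Let $\gA=(\A,W)$ be a countable elementary substructure. \emph{Definable} will mean definable in $\gB$ with parameters from $\gA$.

By Frayne's theorem \cite[4.3.13]{CK}, there is an elementary embedding $e$ of $\gB$ into an ultrapower $\gA^*$ that extends the diagonal embedding of $\gA$. For $\mu\in\A_+$, let $\mu^*\subseteq\A^*$ be its ultrapower, and put
\[
f(\mu)=\{b\in\B:e(b)\in\mu^*\}.
\]
This is an ultrafilter of $\B$, with $f(\mu)\cap\A=\mu$. By \cite[corollary 3.9]{GH}, $f:\A_+\to\B_+$ preserves and reflects every $R_\di$, and $f(w\cap\A)=w$ for all $w\in W$.

For $w\in W$, let $\mathcal M_w$ be the submodel of $(\B_+,g)$ whose domain is the image under $f$ of the subframe of $\A_+$ generated by $w\cap\A$. Following \cite[definition 3.11]{GH}, \emph{the Truth Lemma holds in $V_L$} if, for all choices of these data, each point of $\mathcal M_w$ satisfies the same modal formulas in $\mathcal M_w$ as in $(\B_+,g)$.

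\begin{lemma}\label{lem:reflect}
Let $\theta(v_1,\ldots,v_k)$ be a formula with parameters from $\gA$ and free variables of algebra sort, and let $\mu_1,\ldots,\mu_k\in\A_+$. If $\gB\models\theta(b_1,\ldots,b_k)$ for some $b_i\in f(\mu_i)$, then $\gB\models\theta(a_1,\ldots,a_k)$ for some $a_i\in\mu_i$.
\end{lemma}

\begin{proof}
The elements $e(b_i)\in\mu_i^*$ satisfy $\theta$ in $\gA^*$. By \L o\'s's theorem, some $a_i\in\mu_i$ satisfy it in $\gA$, and hence in $\gB$.
\end{proof}

\subsection{Finding witnesses}

In the next proof we treat elements of $\B$ as clopen sets of points.

\begin{proposition}\label{prop:wit}
Let $S,X\subseteq\B_+$ be definable, and suppose that $S$ includes no $n$-forest for $\di$. Then every point of $S\cap\di X$ in the range of $f$ has an $R_\di$-successor in $X$ that is also in the range of $f$.
\end{proposition}

\begin{proof}
Write $R$ for $R_\di$. Suppose that $x=f(\mu)$ is a counterexample. Pick $y\in R(x)\cap X$, and let $\nu=y\cap\A$ and $z=f(\nu)$. Then $\mu R\nu$, so $xRz$. Hence $z\notin X$, and $z\neq y$. Since $W$ is included in the range of $f$, we also have
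\begin{equation}\label{e:noW}
R(x)\cap X\cap W=\emptyset.
\end{equation}

Define sets $\Gamma_0\supseteq\Gamma_1\supseteq\cdots$ of triples of points. Let $\Gamma_0$ consist of the $(x',y',z')$ with $x'\in S$, $y'\in R(x')\cap X$, and $z'\neq y'$. Let $\Gamma_{k+1}$ consist of those $(x',y',z')\in\Gamma_k$ such that
\begin{equation}\label{e:derive}
\Gamma_k\cap\big((a\setminus\di T)\times c\times c\big)\neq\emptyset
\end{equation}
for all clopen neighbourhoods $a$ of $x'$ and $c$ of $z'$, and all $T\subseteq X$ with $|T|\leq n$. Each $\Gamma_k$ is definable.

\Claim1 $(x,y,z)\in\Gamma_k$ for every $k$.

\pfclaim
This is clear for $k=0$. Suppose that $(x,y,z)\in\Gamma_k\setminus\Gamma_{k+1}$. Then \eqref{e:derive} fails for some $a\in f(\mu)$, some $c\in f(\nu)$, and some $T$. By lemma~\ref{lem:reflect}, it fails for some $a\in\mu$, $c\in\nu$, and $T$. By elementarity we can then take $T\subseteq X\cap W$. But now $x\in a\setminus\di T$ by \eqref{e:noW}, and both $y$ and $z$ lie in $c$. So $(x,y,z)$ itself witnesses \eqref{e:derive}, a contradiction.

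\Claim2 For each $k\leq n$ there are triples $(x_i,y_i,z_i)\in\Gamma_{2(n-k)}$ and clopen sets $b_{il}$, for $i<n$ and $l<k$, such that:
\begin{itemize}
\item for each $i$, the sets $b_{il}$ are pairwise disjoint and contain neither $y_i$ nor $z_i$;
\item $x_j\in\di b_{il}$ iff $j=i$.
\end{itemize}

\pfclaim
For $k=0$, take every triple to be $(x,y,z)$. Assume the claim for some $k<n$, let $r=2(n-k)$, and put
\[
a_i=\bigcap_{l<k}\Big(\di b_{il}\setminus\bigcup_{j\neq i}\di b_{jl}\Big),\qquad c_i=\B_+\setminus\bigcup_{l<k}b_{il}.
\]
These are clopen neighbourhoods of $x_i$ and $z_i$. We move the triples twice.

First, for $i=0,\ldots,n-1$ in turn, use \eqref{e:derive} to choose
\[
(x'_i,y'_i,z'_i)\in\Gamma_{r-1}\cap(a_i\times c_i\times c_i)\quad\text{with}\quad x'_i\notin\di\{y'_j:j<i\}.
\]

Second, for $i=0,\ldots,n-1$ in turn, we choose a clopen set $b_{ik}$ and a triple $(x''_i,y''_i,z''_i)\in\Gamma_{r-2}$ with $x''_i\notin\di\{y'_j:j>i\}$. At step $i$, the choices made so far ensure that $y'_i$ is outside the closed set
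\[
\{z'_i\}\cup\bigcup_{j<i}R(x''_j)\cup\bigcup_{j>i}R(x'_j).
\]
Let $b_{ik}\subseteq c_i$ be a clopen neighbourhood of $y'_i$ disjoint from this set. Then
\[
a'_i=(a_i\cap\di b_{ik})\setminus\bigcup_{j<i}\di b_{jk}\qquad\text{and}\qquad c'_i=c_i\setminus b_{ik}
\]
are clopen neighbourhoods of $x'_i$ and $z'_i$. So by \eqref{e:derive}, with $T=\{y'_j:j>i\}$, the new triple can be chosen in $a'_i\times c'_i\times c'_i$.

Now $x''_i\in\di b_{ik}$. We have $x''_i\notin\di b_{jk}$ for $j<i$ by the definition of $a'_i$, and for $j>i$ by the choice of $b_{jk}$. Since also $x''_i\in a_i$ and $y''_i,z''_i\in c'_i$, the new triples and sets satisfy the claim for $k+1$.

\medskip
For $k=n$, the points $x_i$ of claim~2 form an $n$-forest in $S$. This contradiction proves the proposition.
\end{proof}

\subsection{The scope of the Truth Lemma}

\begin{theorem}\label{thm:vc}
The Truth Lemma holds in $V_L$ iff $L$ has finite VC dimension.
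\end{theorem}

\begin{proof}
Assume that $L$ has finite VC dimension. We argue by induction on formulas. The only nontrivial step is to show that if $\di\psi$ is true in $(\B_+,g)$ at a point $f(\mu)$ of $\mathcal M_w$, then it has a witness in $\mathcal M_w$. Take $s$ with $\mu\in R_s(w\cap\A)$. Then $f(\mu)$ lies in the definable set $S=R_s(w)$. The truth set $X$ of $\psi$ in $(\B_+,g)$ is definable too. By lemma~\ref{lem:forest} and proposition~\ref{prop:wit}, $f(\mu)$ has a successor $f(\nu)\in X$. Then $\mu R_\di\nu$, so $f(\nu)\in\mathcal M_w$, as required.

For the converse, suppose that for some $s$ and $\di$, no $\mathit{VC}^{s,\di}_n$ is in $L$. Then there are $\B\in V_L$, $w\in\B_+$, and $p_{\alpha,k}\in\B$ ($\alpha<\omega_1$, $k<\omega$), such that:
\begin{itemize}
\item the $p_{\alpha,0}$ are pairwise disjoint, and $p_{\alpha,0}\geq p_{\alpha,1}\geq\cdots$ for each $\alpha$;
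\item for each finite partial map $h:\omega_1\to\omega$, the ultrafilter $w$ contains
\[
\di_s\prod_{\alpha\in\operatorname{dom}h}\big(\di p_{\alpha,h(\alpha)}\cdot-\di p_{\alpha,h(\alpha)+1}\big).
\]
\end{itemize}
This follows from first-order compactness, applied to algebras with a distinguished ultrafilter. Indeed, finitely many of the conditions mention only finitely many $\alpha$, and only indices $k\leq K$, say. To satisfy them, take disjoint elements $d_{\alpha,l}$ ($l\leq K$) witnessing the failure of a large enough $\mathit{VC}^{s,\di}_n$, and put $p_{\alpha,k}=\sum_{k\leq l\leq K}d_{\alpha,l}$.

Let $g(q)=\bigcup_\alpha\bigcap_kp_{\alpha,k}\subseteq\B_+$. Expand $\gB$ by predicates $P_k=\{p_{\alpha,k}:\alpha<\omega_1\}$. Choose $\gA$, containing $w$, and $e$ to be elementary for the expanded language. Their reducts are a permitted choice of data, and lemma~\ref{lem:reflect} now holds for the expanded language.

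Let $I=\{\alpha:p_{\alpha,0}\in\A\}$, a countable set. The $p_{\alpha,k}$ are nonzero, so $p_{\alpha,k}$ and $p_{\alpha,0}$ are definable from each other. Hence $p_{\alpha,k}\in\A$ iff $\alpha\in I$. Choose an injection $h:I\to\omega$. By compactness of $R_s(w\cap\A)$, this set has a member $\mu$ such that
\begin{equation}\label{e:mu}
\di p_{\alpha,h(\alpha)}\in\mu\quad\text{and}\quad\di p_{\alpha,h(\alpha)+1}\notin\mu,\qquad\text{for all }\alpha\in I.
\end{equation}
Then $f(\mu)\in\mathcal M_w$. We show that the two models disagree about $\di q$ at this point.

Fix $\gamma\in\omega_1\setminus I$, and suppose that $-\di p_{\gamma,k}\in f(\mu)$ for some $k$. Apply lemma~\ref{lem:reflect} to the formula saying that $v=-\di p$ for some $p\in P_k$ other than the finitely many $p_{\alpha,k}$ with $\alpha\in I$ and $h(\alpha)<k$. By elementarity, we get $\alpha\in I$ with $h(\alpha)\geq k$ and $-\di p_{\alpha,k}\in\mu$, contradicting \eqref{e:mu}. So $\di p_{\gamma,k}\in f(\mu)$ for all $k$. By \eqref{e:esakia}, $\di q$ is true at $f(\mu)$ in $(\B_+,g)$.

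Suppose that it has a witness $f(\nu)$, lying in $\bigcap_kp_{\alpha,k}$, say. By lemma~\ref{lem:reflect}, $\nu$ contains a member of $P_0$, which by disjointness must be $p_{\alpha,0}$. So $\alpha\in I$. But then $\di p_{\alpha,h(\alpha)+1}\in f(\mu)\cap\A=\mu$, again contradicting \eqref{e:mu}. So $\di q$ is false at $f(\mu)$ in $\mathcal M_w$.
\end{proof}

\begin{corollary}\label{cor:vc}
If $L$ has finite VC dimension, then all its canonical frames for infinitely many atoms validate the same formulas. In particular, if $L$ is $\omega$-canonical, it is totally canonical.
\end{corollary}

\begin{proof}
We argue as in \cite[theorem 3.12]{GH}. Suppose that $\B\in V_L$ and that $\varphi$ is false somewhere in $(\B_+,g)$. By elementarity, it is false at some $w\in W$. By theorem~\ref{thm:vc}, it is false at $w$ in $\mathcal M_w$, whose frame is isomorphic to an inner subframe of $\A_+$. As $\A\in V_L$ is countable, $\A_+$ is isomorphic to an inner subframe of the canonical frame for $\omega$ atoms, which therefore refutes $\varphi$. Conversely, that frame is isomorphic to an inner subframe of the canonical frame for any larger number of atoms.
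\end{proof}

\section{Conclusion}

For transitive logics of finite width, the properties in \eqref{e:chain} all reduce to one. At achronal width two, canonicity already parts company with elementary determination, while it remains independent of the infinite power throughout the logics of finite VC dimension. Any logic that is $\omega$-canonical but not totally canonical, like that of \cite{Ned}, must have arbitrarily large forests in its canonical frames.

Our results leave some cases between theorems~\ref{thm:main} and~\ref{thm:counter} untouched.

\begin{problem}
Is every canonical extension of $K4U_1$, or of one of Xu's logics $K4\mathsf{Wid}^*_n$ \cite{Xu}, elementarily determined?
\end{problem}

First-order definability of modal formulas is undecidable in general \cite{Cha}. In finite width, corollary~\ref{cor:alg} makes it recursively enumerable, but gives no bound on $N$.

\begin{problem}
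For which $n$ is it decidable whether $K4I_n\oplus\varphi$ is canonical?
\end{problem}

\end{document}
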